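# A Zero–One Law for Welfare in Noncooperative Network Formation under Multiple Attacks

Claude

*Autonomous unpublished manuscript*

## Abstract

Attacks on communication networks often start at many machines at once. Yet the welfare guarantees known for the network formation game with attack and immunization of Goyal, Jabbari, Kearns, Khanna, and Morgenstern (WINE 2016) assume a single initial infection. This includes the tight bounds of Doubez, Lenzner, and Wunderlich (AAAI 2026).

We analyze the game with an arbitrary number $k$ of infection seeds. Our main result is a zero–one law: against the attacker that minimizes welfare, every Nash equilibrium has welfare either $O(n+k^2)$ or $n^2-O(n)$. For fixed $k$, the law extends to a broad class of attackers with polynomially growing objectives, and a constant number of linked agents already forces the optimal alternative. For maximum carnage and random attack, all non-trivial equilibria have welfare $n^2-O(n)$, uniformly in $k$. We also show that the single-seed theorem itself becomes false. With several seeds, maximum disruption admits non-trivial equilibria of linear welfare, and an exponential objective admits connected equilibria with only half the optimal welfare.

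## 1 Introduction

The Internet has no architect and no central security office. Its participants choose their own links and decide for themselves whether protection is worth its price. A link gives access to the rest of the network, but it also gives a virus a way in. Whether such uncoordinated decisions produce a network that survives a deliberate attack is a basic question about multi-agent systems.

Goyal et al. (2016) turned this question into a game. Agents buy edges and immunization. An opponent then infects a node, and the infection spreads through unprotected nodes. They proposed three opponents:

- **maximum carnage**, which destroys as many nodes as it can;
- **random attack**, which starts at a random unprotected node;
- **maximum disruption**, which minimizes the remaining social welfare.

Doubez, Lenzner, and Wunderlich (2026) proved that non-trivial equilibria have the optimal welfare $n^2-O(n)$ against all three.

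These guarantees concern an opponent with one seed. Goyal et al. named several seeds as a natural generalization, and the difference is substantial. One seed can only exploit a local bottleneck, whereas several seeds can exploit any small separator. In this paper we determine how much robustness remains.

### 1.1 Model and Preliminaries

**The Game:** There are $n$ agents, an edge price $C_E>1$, an immunization price $C_I>1$, and an opponent with $k\ge1$ seeds. We write $C=C_E+C_I$. Unless stated otherwise, asymptotic notation treats the prices as constants.

**Strategies:** Each agent buys edges to any set of other agents and decides whether to immunize. This yields an undirected network $G$ with immunized agents $\mathcal I$ and vulnerable agents $\mathcal U$. The components of $G[\mathcal U]$ are called *regions*.

**Attacks:** A seed placed on a vulnerable node destroys its region. An *attack* is thus a set $A$ of at most $k$ regions. Let $K_v(A)$ be the component of $v$ in $G-A$, which is empty if $v$ is destroyed, and let $CC_v(A)=|K_v(A)|$. We write $x\sim y$ if $x$ and $y$ survive in the same component.

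**Utilities:** The *connectivity* of $v$ is $b_v=\mathbb E[CC_v]$, where the expectation is over the opponent's attack. We set $b=\min_v b_v$. The utility of an agent is its connectivity minus its expenses, and the *welfare* is the sum of all utilities. We write $p_v$ and $p_T$ for the probability that a node $v$ or a region $T$ is destroyed, and $\mathbb E[X;S]$ for $\mathbb E[X\cdot\mathbf 1_S]$.

**Equilibria:** An *equilibrium* is a pure Nash equilibrium, where the opponent responds to the network that results from a deviation. It is *non-trivial* if it has an edge and an immunized agent. Equilibrium utilities are non-negative, since an agent may buy nothing.

**Types of Attackers:** *Random attack* places its seeds on a uniformly random set of $\min(k,|\mathcal U|)$ vulnerable nodes. An *$f$-opponent* chooses uniformly among the *optimal* attacks, that is, those minimizing
$$\Phi(A)=\sum_{K\text{ component of }G-A}f(|K|)=\sum_v g(CC_v(A)),$$
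where $g(x)=f(x)/x$ and $g(0)=0$. The minimum is denoted by $\Phi^*$. Maximum carnage has $f(x)=x$, and maximum disruption has $f(x)=x^2$. For $k=1$ these are the definitions of Doubez et al.

We call an $f$-opponent a *polynomial disruptor* if

1. $g$ is strictly increasing and unbounded, and
2. $g(x)/x^r$ is non-increasing on $x\geq 1$ for some $r\ge1$.

Examples are $f(x)=x^s$ for every $s>1$ and $f(x)=x\log(1+x)$.

**Example 1.** Take a cycle whose nodes are alternately immunized and vulnerable. It has no cut-vertex, and one seed removes just one agent. Two seeds cut it in half, and $k$ seeds cut it into arcs of about $n/k$ nodes. Moreover, if an agent buys a chord, the opponent may relocate all of its seeds. We therefore need deviations whose value does not depend on predicting the response. ◁

### 1.2 Related Work

The attack-free game is due to Bala and Goyal (2000). Its non-empty equilibria are trees, with welfare $n^2-O(n)$. For one seed, Goyal et al. (2016) showed that equilibria have at most $2n-4$ edges, and that non-trivial equilibria have welfare $n^2-O(n^{5/3})$ under maximum carnage and random attack.

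The closest work is by Doubez et al. (2026). They improved this bound to $n^2-O(n)$ and proved it for all *super-quadratic disruptors* (SQD), the opponents with strictly convex $f$ and non-decreasing $f(x)/x^2$. They also asked which properties of $f$ govern welfare.

For one seed, best responses can be computed efficiently (Friedrich et al. 2017; Àlvarez and Messegué 2023). Chen et al. (2019) study one random seed with probabilistic spread, and Kliemann (2011) studies the loss of one edge. Dziubiński and Goyal (2013) allow attacks on many nodes, but their network is built by a central designer. We know of no earlier welfare bound for the present game with $k\ge2$.

We borrow several ideas. The edge swap in Lemma 2 is from Goyal et al., and Chen et al. use a redundancy argument like that of Lemma 1. From Doubez et al. we take the use of centroids, the monotonicity of $\Phi$ via $g$, and the idea of adding the two incentives to buy the same edge. The node set in Lemma 8 is a relative of the detection sets of Kleinberg (2000). We obtain it from the balanced crown decomposition of Casel et al. (2021), a tool from kernelization.

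### 1.3 Our Contribution

Table 1 summarizes our results.

| Opponent | One seed (Doubez et al.) | $k$ seeds (this paper) |
|---|---|---|
| Max. carnage, random attack | $n^2-O(n)$ | $n^2-O(n)$, uniformly in $k$ |
| Max. disruption | $n^2-O(n)$ | $O(n+k^2)$ or $n^2-O(n)$ |
| Polynomial disruptors | $n^2-O(n)$ if SQD | $O(n)$ or $n^2-O(n)$, for fixed $k$ |
| $f(x)=4^x-1$ | $n^2-O(n)$ | $n^2/2-O(n)$ occurs for $k=3$ |

*Table 1: Welfare of non-trivial equilibria. The two dichotomies hold for trivial equilibria as well.*

Our main results are Theorems 2 and 3. Under maximum disruption with $k=o(n)$ seeds, an equilibrium realizes either a vanishing fraction of the optimal welfare or almost all of it. In the second case, *every* attack with $k$ seeds leaves all but $4C$ agents connected. For fixed $k$ and any polynomial disruptor, the two cases are separated by a critical mass that does not depend on $n$. Once that many agents have an edge, the equilibrium is connected and has optimal welfare.

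The low alternative cannot be excluded by assuming non-triviality (Theorem 4), and the growth condition on $f$ cannot be dropped (Theorem 5). The bound $n^2-O(n)$ is tight, because a connected network has at least $n-1$ edges. For $n\ge C$ and every $k$, it is attained by the fully immunized star whose leaves buy the edges. This is an equilibrium, since an agent that gives up immunization is destroyed.

Proofs not given in the main text are in the appendix.

## 2 Optimal Welfare for Maximum Carnage and Random Attack

We begin with a bound on the number of edges that holds for all our opponents.

**Lemma 1.** *In an equilibrium, every region is a tree and at most $(k+1)n$ edges are bought. If $\mathcal U=\emptyset$, then $G$ is a forest.*

*Proof.* Call an edge redundant if deleting it changes neither the regions nor the components left by any attack. Its buyer would drop it, and likewise no edge is bought twice. So the regions are trees, the last claim holds, and contracting the regions gives a simple graph $H$.

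By a theorem of Mader (1973), every finite simple graph of minimum degree at least $d\ge1$ has two adjacent nodes joined by $d$ internally disjoint paths. If a subgraph of $H$ had minimum degree at least $k+2$, some edge would have $k+1$ disjoint detours and would be redundant. Hence $H$ has at most $(k+1)|V(H)|$ edges. The regions contain another $n-|V(H)|$ edges. ∎

For the rest of this section, fix a non-trivial equilibrium against maximum carnage or random attack.

**Lemma 2.** *Every region is a single node.*

Thus both opponents destroy a uniformly random set of $\min(k,|\mathcal U|)$ vulnerable nodes. They still do so after any deviation that creates no edge between two vulnerable nodes. Let $p$ be the probability that a given vulnerable node is destroyed. If $p<1$, let $\chi_v=\mathbb E[CC_v\mid v\text{ survives}]$.

**Lemma 3.**

1. *If $x$ or $y$ is immunized, then $\mathbb E[CC_y;\ x\text{ survives},\ x\not\sim y]\le C_E$.*
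2. *Every edge $uv$ satisfies $b_v\ge C_E+\mathbb P(u,v\text{ survive})>C_E$.*
3. *If some edge has a vulnerable endpoint, then $1-p\ge C_E/C$. Moreover, $p\chi_v\le C_I$ for all $v\in\mathcal U$, and $pb_y\le C$ for all agents $y$.*

*Proof.* (1) The left side is what $x$ gains from an edge to $y$.

(2) Let $W$ be the number of nodes that the buyer of $uv$ loses by dropping it, so $\mathbb E[W]\ge C_E$. We have $W=0$ unless both endpoints survive, and in that case $CC_u=CC_v\ge W+1$.

(3) By (2), $p<1$. Immunizing $v$ conditions the attack on sparing $v$, which gains $p\chi_v$. So $p\chi_v\le C_I$. For a vulnerable endpoint $v$ of an edge, (2) gives $(1-p)\chi_v>C_E$. Together these imply $1-p\ge C_E/C$.

It remains to bound $pb_y$ for $y\in\mathcal I$. If a vulnerable $v$ immunizes and links to $y$, it gains
$$\mathbb E\big[|K_v\cup K_y|\ \big|\ v\text{ survives}\big]-(1-p)\chi_v\ \ge\ p\,\mathbb E[CC_y\mid v\text{ survives}].$$
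This gain is at most $C$. The number of survivors is the same for every attack, so the right side averages to $pb_y$ over $v\in\mathcal U$. ∎

**Lemma 4.** *If $n>2C^2$, then $G$ is connected.*

The next lemma replaces the block-cut argument used for one seed.

**Lemma 5.** *If $G$ is connected and $\mathcal U\ne\emptyset$, then $n-b_x\le131\,C_E\,pn$ for every $x\in\mathcal I$.*

*Proof.* We may assume $p\le1/8$. Then $1\le k\le pn\le n/8$, and $L=\lfloor1/(4p)\rfloor$ satisfies $1/(8p)\le L\le n/4$. Reveal the seeds one at a time in random order.

Let $E_y$ be the event that, at some step, $y$ is alive, $x\not\sim y$, and one of their two components has at least $L$ nodes. At the first such step, fix a connected set of $L$ nodes in that component containing $x$ or $y$. Each surviving node is hit later with probability at most $p$. So this set and $y$ survive to the end with probability at least $1-(L+1)p\ge1/2$. Applying Lemma 3(1) in both directions gives $\mathbb P(E_y)\cdot L/2\le2C_E$.

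Let $F$ be the event that some seed splits the current component $K$ of $x$ into parts that all have fewer than $|K|/2$ nodes. A connected graph has at most one node with this property. Hence $\mathbb P(F)\le k/(|\mathcal U|-k)\le2p$.

Let $Z$ count the agents $y$ for which $E_y$ occurs. We claim that $n-CC_x\le k+4Z$ outside $F$. If $CC_x\ge n/2$ at the end, then $Z$ counts every survivor outside $K_x$. Otherwise, consider the step at which $CC_x$ falls below $n/2$. One of the resulting parts has at least $n/4$ nodes. If it does not contain $x$, then $Z$ counts all its nodes. If it does, then $Z$ counts the at least $n/2-k$ survivors outside it. In both cases $Z\ge n/4$, which proves the claim. Therefore
$$n-b_x\le k+2pn+16nC_E/L\le131\,C_E\,pn.\qquad∎$$

This bound is useful only for small $p$. A percolation argument shows that $p$ is small no matter how large $k$ is.

**Lemma 6.** *There is $n_0=n_0(C_E,C_I)>2C^2$ such that $n\ge n_0$ and $\mathcal U\ne\emptyset$ imply $p\le1/(262C_E)$.*

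**Theorem 1.** *For all $n\ge n_0$ and all $k\ge1$, every non-trivial equilibrium against maximum carnage or random attack is connected and has welfare at least $n^2-267\,C_EC\,n$.*

*Proof.* The network is connected by Lemma 4. If $\mathcal U=\emptyset$, it is a tree and we are done.

Otherwise, Lemmas 5 and 6 give $b_x\ge n/2$ for $x\in\mathcal I$. Lemma 3(3) then gives $pn\le2C$, and Lemma 5 improves the bound to $b_x\ge n-262C_EC$. A vulnerable agent $v$ has an immunized neighbor $x$, so $b_v\ge b_x-pn\ge b_x-2C$. Finally $k\le pn\le2C$, so by Lemma 1 the total expenses are at most $C_In+(2C+1)C_En$. ∎

## 3 A Zero–One Law for Disruptors

We now fix an equilibrium, not necessarily non-trivial, against a polynomial disruptor. Since $g$ is strictly increasing, $\Phi$ strictly increases when some agent's component grows and none shrinks.

We will repeatedly let an agent $x$ immunize and add edges, producing a network $G'$. Every new region lies inside an old one. Hence every new attack $A'$ *lifts* to an old attack $A$, consisting of the old regions that contain its members, and $G-A$ is a subgraph of $G'-A'$.

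Our first goal is to show that a poorly connected agent certifies the existence of a devastating attack. We use the following theorem.

**Lemma 7** (Casel et al. 2021)**.** *Let $\lambda$ be a positive integer. Consider a graph with positive integer node weights in which every component has weight at least $\lambda$. Its nodes can be partitioned into a head, a crown, and a body such that:*

1. *no edge joins the crown to the body;*
2. *every component of the crown has weight less than $\lambda$;*
3. *the crown components can be assigned to adjacent head nodes so that each head node, together with its assigned components, has weight at least $\lambda$;*
4. *the body splits into connected parts of weight between $\lambda$ and $3\lambda$.*

**Lemma 8.** *For every integer $\lambda\ge2C_E$ there is an attack $A_\lambda$ after which at most*
$$B_\lambda:=\frac{b+kC}{1-C_E/\lambda}+3k\lambda$$
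*agents lie in components of size at least $\lambda$.*

*Proof.* Discard the components of $G$ with fewer than $\lambda$ nodes. Contract every region, weight each node by the number of agents it represents, and apply Lemma 7. A *cell* is either a body part or a head node with its assigned components. The cells are disjoint and connected, each contains at least $\lambda$ agents, and an attack touches at most $k$ of them.

Let $Y$ contain one agent from each head node and one from each body part. Let $\rho(A)$ be the number of agents in components of $G-A$ that meet $Y$. The untouched cells show that
$$\rho(A)\ge\lambda(|Y|-k).$$

Consider a component of $G-A$ that has size at least $\lambda$ and misses $Y$. It contains no head node, so by properties 1 and 2 it lies in the body. It cannot meet an untouched body part. Hence all such components together contain at most $3k\lambda$ agents.

Let $A_\lambda$ minimize $\rho$. An agent $x$ with $b_x=b$ can immunize and add edges to all of $Y\setminus\{x\}$. By lifting, it then reaches at least $\rho(A_\lambda)$ agents whatever the opponent does. As this is not profitable,
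$$b\ge\rho(A_\lambda)-|Y|C_E-C_I\ge(1-C_E/\lambda)\,\rho(A_\lambda)-kC.$$
Thus $\rho(A_\lambda)+3k\lambda\le B_\lambda$. ∎

For small deviations, the opponent's response can often be described exactly.

**Lemma 9.** *Let $x$ immunize, if it is vulnerable, and possibly add one edge $xy$. Let $S$ be the event, in the original network, that $x$ survives and, if the edge is added, that $y$ is destroyed or $x\sim y$. If $\mathbb P(S)>0$, then the new connectivity of $x$ is $\mathbb E[CC_x\mid S]$.*

*Proof.* Let a new attack $A'$ lift to $A$. Then $\Phi'(A')\ge\Phi(A)\ge\Phi^*$. If $A\notin S$, the component of $x$ is larger in $G'-A'$ than in $G-A$, so the first inequality is strict. The old attacks in $S$ remain available and leave the same components as before. Hence the new optimal attacks are exactly the old optimal attacks in $S$. ∎

**Lemma 10.** *Let $T$ be a region, and let $\overline T$ consist of $T$ and its neighbors. Then $p_T|\overline T|\le C_I$, and $p_vb_v\le C_I$ for all $v\in T$.*

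*Proof.* If $p_T<1$, then by Lemma 9 an agent $v\in T$ gains $p_T\,\mathbb E[CC_v\mid v\text{ survives}]$ by immunizing. This conditional expectation is at least $\max(b_v,|\overline T|)$.

If $p_T=1$, no member of $T$ buys an edge. So $T=\{v\}$ and $b_v=0$, and immunizing gives $v$ connectivity at least $|\overline T|$. ∎

Next we show that high connectivity improves itself to almost perfect connectivity.

**Lemma 11.** *If $b\ge7n/8$, then $G$ is connected, $b\ge n-4C$, and the welfare is at least $n^2-12\,C_EC_I\,n$.*

*Proof.* Fix $x\ne y$. Under every attack,
$$CC_x\cdot\mathbf 1_{x\sim y}=|K_x\cap K_y|\ge CC_x+CC_y-n.$$
Hence $\mathbb E[CC_x;\,x\sim y]\ge3n/4$. In particular, $G$ is connected.

Let $x$ immunize and link to $y$. The event $S$ of Lemma 9 contains the event $x\sim y$, so the new connectivity $\mu=\mathbb E[CC_x\mid S]$ is at least $3n/4$. Let $D$ be the event that $x$ and $y$ survive in different components. Then
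$$C\ge\mu-b_x=\mathbb E[\mu-CC_x;\,\text{not }S]\ge\tfrac{3n}4\,p_x+\mathbb E\big[\tfrac{3n}4-CC_x;\,D\big].$$
Add the same inequality with $x$ and $y$ exchanged. Since $CC_x+CC_y\le n$ on $D$,
$$2C\ge\tfrac{3n}4(p_x+p_y)+\tfrac n2\,\mathbb P(D)\ge\tfrac n2\,\mathbb P(x\not\sim y).$$
So $p_x\le\mathbb P(x\not\sim y)\le4C/n$. Summing over $y$ gives $b_x\ge n-4C$.

If $\mathcal U=\emptyset$, then $G$ is a tree. Otherwise there are more than $k$ regions, because no agent is destroyed with certainty. Every optimal attack then destroys $k$ regions, and Lemma 10 gives $k\le\sum_vp_v\le2C_I$. In both cases, Lemma 1 bounds the expenses by $C_In+(2C_I+1)C_En$. The welfare is therefore at least $n^2-(5C+2C_EC_I)n$, and $C\le2C_EC_I$. ∎

We can now prove the zero–one law for maximum disruption. Both $k$ and the prices may depend on $n$.

**Theorem 2.** *There is an absolute constant $c$ such that, for all $n$, $k$, and $C_E,C_I>1$, every equilibrium against maximum disruption satisfies one of the following.*

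1. *Its welfare is at most $c\,(C_En+k^2C^2)$.*
2. *It is connected, its welfare is at least $n^2-12\,C_EC_I\,n$, and every attack with $k$ seeds leaves a component of at least $n-4C$ agents.*

*Proof.* For this opponent $\Phi^*=\sum_vb_v$. So the welfare is at most $\Phi^*$, and $\Phi^*\ge nb$. Take $\lambda=\lceil100C_E\rceil$. Lemma 8 gives $\Phi^*\le\Phi(A_\lambda)\le B_\lambda^2+\lambda n$, and hence
$$\sqrt{\Phi^*}\le\tfrac{100}{99}\,b+305\,kC+\sqrt{101\,C_En}.$$
If the last two terms sum to at least $\sqrt{\Phi^*}/100$, the first alternative holds.

Otherwise $b\ge0.99^2\sqrt{\Phi^*}>0$. Then $b^2\ge0.96\,\Phi^*\ge0.96\,nb$, so $b\ge0.96\,n$ and Lemma 11 applies. Finally, if an attack $A$ leaves a largest component of size $M$, then $nM\ge\Phi(A)\ge\Phi^*\ge n(n-4C)$. ∎

We turn to general polynomial disruptors. From here on, constants may depend on $k$, $f$, and the prices. Let $N$ be the number of agents with an incident edge, and let $\lambda_0=\lceil2C_E\rceil$.

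**Lemma 12.** *Only $O(1)$ non-isolated agents lie in components of $G$ of size less than $\lambda_0$.*

The next step rests on a tension. A devastating attack must hit regions with many neighbors or members, but by Lemma 10 such regions are rarely attacked.

**Lemma 13.** *If $N$ is sufficiently large, then $N=n$ and $b\ge n/(30k)$.*

*Proof.* Write $A_0=A_{\lambda_0}$ and suppose that $B_{\lambda_0}\le N/(10k)$. A *petal* is a component of $G-A_0$ that has size less than $\lambda_0$ and is adjacent to a region of $A_0$. Assign each petal to one such region. For $T\in A_0$, let $W_T$ be the union of $T$ and its petals, so that $|W_T|\le\lambda_0|\overline T|$.

By Lemmas 8 and 12, the sets $W_T$ together contain at least $N-B_{\lambda_0}-O(1)\ge N/2$ agents. Call $T$ *heavy* if $|W_T|\ge N/(4k)$. The sets $W_T$ of heavy regions together contain at least $N/4$ agents.

By Lemma 10, a heavy region has $p_T\le4k\lambda_0C_I/N<1/k$. So some optimal attack $A_1$ spares all heavy regions. It touches at most $k$ petals. It therefore leaves at least $N/5$ agents in components of size at least $h=\lceil N/(5k)\rceil$. Including the isolated agents, we get
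$$\Phi(A_1)\ge\tfrac N5\,g(h)+(n-N-k)\,g(1),$$
$$\Phi(A_0)\le\tfrac N{10}\,g(h)+N\,g(\lambda_0)+(n-N)\,g(1).$$
Since $g$ is unbounded, $\Phi(A_0)<\Phi(A_1)$ for large $N$. This contradicts the optimality of $A_1$.

Thus $N/(10k)<B_{\lambda_0}\le2b+O(1)$, and so $b\ge N/(30k)$ for large $N$. In particular $b>1$, so no agent is isolated. ∎

**Theorem 3.** *Fix $k$, the prices, and a polynomial disruptor. There is a constant $N_0$ such that, for every $n$, each equilibrium with more than $N_0$ non-isolated agents is connected and has welfare at least $n^2-12\,C_EC_I\,n$. Every other equilibrium has welfare at most $n+N_0^2$.*

*Proof.* The last claim is immediate. For the first, choose $\varepsilon>0$ with $(1+3\varepsilon)^{r+1}\le8/7$, and an integer $\lambda\ge2C_E$ with $(1-C_E/\lambda)^{-1}\le1+\varepsilon$. By Lemma 13 and since $g$ is unbounded, for large $N$ we have
$$B_\lambda\le(1+2\varepsilon)\,b\qquad\text{and}\qquad n\,g(\lambda)\le\varepsilon\,b\,g(\lceil b\rceil).$$
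Let $M$ be the largest component size left by $A_\lambda$ or by any optimal attack. Then $M\ge b$, and
$$\max\{\Phi^*,\,M g(M)\}\le\Phi(A_\lambda)\le B_\lambda\,g(M)+n\,g(\lambda)\le(1+3\varepsilon)\,b\,g(M).$$
In particular $M\le(1+3\varepsilon)b$. On the other hand, the growth condition and Jensen's inequality give
$$\Phi^*=\sum_v\mathbb E[g(CC_v)]\ge g(M)\sum_v\mathbb E\big[(CC_v/M)^r\big]\ge n\,g(M)\,(b/M)^r.$$
Together these yield $n\le(1+3\varepsilon)^{r+1}b\le8b/7$, and Lemma 11 applies. ∎

A little cooperation removes the low alternative. Any $\lfloor C\rfloor+2$ isolated agents all gain by forming an immunized star. So, for large $n$, every equilibrium that is stable against coalitions of this size has optimal welfare.

## 4 Low Welfare with Several Seeds

With one seed, a single edge and a single immunized agent guarantee optimal welfare against every SQD opponent (Doubez et al. 2026). With several seeds, this fails in two different ways.

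**Theorem 4.** *For every $k\ge45$ there are prices such that, for all large $n$, maximum disruption admits a non-trivial equilibrium with welfare $O(n)$.*

*Proof Sketch.* Take about $k/2$ immunized hubs, and let one vulnerable agent connect each pair of them. All other agents are isolated. The opponent can cut off any two hubs, but not three. It is indifferent between the pairs, so each incumbent runs only a small risk. A newcomer with at most two edges breaks the tie and is cut off with certainty, and three edges are too expensive. ∎

The second construction concerns an SQD opponent that essentially minimizes the largest component. It satisfies the first condition for polynomial disruptors, but not the second.

**Theorem 5.** *Let $f(x)=4^x-1$, $k=3$, $C_I=100$, and $C_E=200$. For infinitely many $n$ there is a connected non-trivial equilibrium with welfare $n^2/2-O(n)$.*

*Proof Sketch.* Two equal halves are joined by three long paths, and the opponent bisects the network at random positions. It also holds an almost equally good attack in reserve, which destroys half of the agents outright. An agent that protects the network against bisection only triggers the reserve attack and gains next to nothing. ∎

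By Theorem 2, the opponent that aims at minimizing welfare can never sustain such an equilibrium.

## 5 Conclusion

The robustness of selfishly formed networks extends to attacks with many seeds, but it takes a different form. Against disruptive opponents, the right hypothesis is a critical mass of participants. Small networks can be trapped, while any network beyond the critical mass includes everyone and has optimal welfare. The growth of $f$ matters, since the law holds for polynomial disruptors and fails for an exponential objective.

Two questions remain open. Theorem 2 gives no information when $k$ is linear in $n$, and we do not know whether its $k^2$ term is necessary. We also do not know whether non-triviality suffices against maximum disruption for $2\le k\le44$.

## Appendix A: Omitted Details for Maximum Carnage and Random Attack

**Proof of Lemma 2.** Let $T$ be a largest region and suppose that $|T|\ge2$. It is a tree by Lemma 1. It is attacked with positive probability, and one of its members buys an edge, so it is spared with some probability $\pi\in(0,1)$.

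For maximum carnage, this means that more than $k$ regions have size $|T|$, and the attack is a uniform $k$-set of them. If a deviation splits $T$ and leaves the other regions unchanged, the new attack is the old one conditioned on sparing $T$. For random attack, such a deviation does not change the distribution of the seeds.

*Case 1: $T$ has an immunized neighbor.* Root $T$ at a node with an immunized neighbor, and take a leaf other than the root. Let $uv$ be its edge in $T$, bought by $u$. Deleting $uv$ splits $T$ into $T_u\ni u$ and $T_v\ni v$.

If $T_v$ has no immunized neighbor, then $v$ is the chosen leaf and has degree one in $G$. Dropping the edge lowers the connectivity of $u$ by at most $1<C_E$, so it is profitable.

Otherwise, $u$ replaces $uv$ by an edge to an immunized neighbor of $T_v$. No component changes when $T$ is spared. Against maximum carnage, the connectivity of $u$ rises from $b_u$ to $b_u/\pi$. Against random attack it also rises, because some seed set hits $T_v$ and misses $T_u$. To find one, take a seed set that misses $T$ and replace one seed by $v$.

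*Case 2: $T$ is a component of $G$.* A buyer in $T$ obtains positive utility by dropping all its edges, so $\pi|T|>C_E$. An immunized agent gains $\pi|T|$ from an edge to $T$, since this edge does not change the attack. This is again a profitable deviation. ∎

**Proof of Lemma 4.** By Lemma 3(1) and (2), every immunized agent lies in the same component as every edge. So $G$ consists of one component $K$ and isolated vulnerable agents. Suppose that $z$ is isolated.

If $K$ is fully immunized, the non-negative utility of a buyer gives $|K|\ge C$. By immunizing and linking to $K$, agent $z$ raises its utility from $1-p<1$ to $|K|+1-C\ge1$.

So there is an edge between some $v\in\mathcal U$ and $y\in\mathcal I$. Let $W(S)$ be the number of nodes its buyer loses by dropping it when the seed set is $S$. Let $S'$ arise from $S$ by exchanging the roles of $v$ and $z$. We claim that for $v\notin S$,
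$$CC_y(S')\ge W(S)+\mathbf 1_{z\notin S}.$$
If $z\notin S$, then $S'=S$ and the claim is clear. Now let $z\in S$.

- If $v$ bought the edge, then $W(S)$ is zero or counts a connected set of survivors that contains $y$ but not $v$. This set also survives $S'$.
- If $y$ bought the edge, then $y\sim y'$ for every other neighbor $y'$ of $v$ whenever $v$ is destroyed. Otherwise $y$ would gain by replacing $yv$ with $yy'$. Hence $CC_y(S')=CC_y(S)-1\ge W(S)$.

By the claim and symmetry, $z$ gains at least $C_E+\mathbb P(v,z\text{ survive})$ from an edge to $y$. So $v$ and $z$ never survive together, which means $|\mathcal U|=k+1$. Then $p\ge1/2$ and $1-p=1/|\mathcal U|$. Lemma 3(3) gives $|\mathcal U|\le C$ and $\chi_w\le2C_I$ for all $w\in\mathcal U$. Every immunized agent reaches some vulnerable agent through immunized nodes only. Therefore $n\le\sum_{w\in\mathcal U}\chi_w\le2C^2$, a contradiction. ∎

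**Proof of Lemma 6.** Here constants depend only on the prices. The network is connected by Lemma 4. Suppose that $p>1/(262C_E)$. Lemma 3(3) gives $1-p\ge C_E/C$ and $b_w=O(1)$ for all $w$. Since $(1-p)\deg(w)\le b_w$, the maximum degree $\Delta$ is $O(1)$. Every vulnerable agent has an immunized neighbor, so $|\mathcal I|=\Omega(n)$.

We bound $\mathbb E[CC_v^2]$ by the tree-graph method of Aizenman and Newman (1984). Let $w\rightsquigarrow a$ be the event that there is a $w$–$a$ path on which all nodes other than $w$ survive. Then
$$\sum_a\mathbb P(w\rightsquigarrow a)\le1+\Delta\max_ub_u=O(1),\qquad\sum_w\mathbb P(w\rightsquigarrow a)\le1+\Delta b_a=O(1).$$
If $v\sim x$ and $v\sim z$, then some node $w$ is joined to $v$, $x$, and $z$ by surviving paths that share only $w$.

The surviving vulnerable nodes form a uniformly random subset of fixed size. For such subsets, the probability that increasing events occur with disjoint witnesses is at most the product of their probabilities (van den Berg and Jonasson 2012). Hence
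$$\mathbb E[CC_v^2]\le\sum_w\mathbb P(w\rightsquigarrow v)\Big(\sum_a\mathbb P(w\rightsquigarrow a)\Big)^2=O(1).$$

Fix any agent $v$. As $\sum_{x\in\mathcal I}\mathbb E[CC_v;\,x\sim v]\le\mathbb E[CC_v^2]$, some $x\in\mathcal I$ has $\mathbb E[CC_v;\,x\sim v]=O(1/n)$. By Lemma 3(2),
$$\mathbb E[CC_v;\,x\not\sim v]\ge C_E+(1-p)-O(1/n).$$
For large $n$ this exceeds $C_E$, contradicting Lemma 3(1). ∎

## Appendix B: Omitted Details for Disruptors

**Proof of Lemma 12.** We first show that every component $K$ with an edge has $|K|>C_E$. Let $u\in K$ buy an edge. If $u$ is immunized or $p_u>0$, the claim follows from its non-negative utility.

Otherwise, let $u$ drop all its edges. Any old optimal attack $A$ is still available, spares $u$, and has $\Phi'(A)\le\Phi^*$. Now let $A'$ be a new attack that destroys $u$, and let $\widetilde A$ consist of the old regions containing its members. The dropped edges are incident to $u$, so $G-\widetilde A$ is a subgraph of $G'-A'$. Thus $\Phi'(A')\ge\Phi^*\ge\Phi'(A)$. It follows that some new optimal attack spares $u$. The deviation therefore has positive utility, and $|K|-C_E>0$.

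Suppose that $t$ components have size between $2$ and $\lambda_0-1$. Each has at least $q=\lfloor C_E\rfloor+1$ nodes. An agent in one of them can immunize and link to all the others, and an attack touches at most $k$ of them. So $(t-k)q-tC_E-C_I\le\lambda_0$. Since $q>C_E$, we get $t=O(1)$. ∎

## Appendix C: Omitted Details for the Low-Welfare Equilibria

**Proof of Theorem 4.** Let $m=\lfloor(k+3)/2\rfloor\ge24$, so that $k\in\{2m-3,2m-2\}$. The *gadget* has $m$ immunized *hubs*. For each pair of hubs it has one vulnerable *connector*, which buys edges to both. Its size is $s=m(m+1)/2$. All other agents are isolated and vulnerable, so the welfare is at most $n+s^2$. Set $C_E=(s+4)/3$ and $C_I=2C_E$.

*The opponent's behavior.* Consider either this profile, or a deviation in which a non-hub $x$ stays vulnerable and buys one or two edges, at least one of them into the gadget. Let $Z$ be the component of the hubs.

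An attack destroys at most $k+1$ connectors other than $x$. Separating $j$ hubs from the others, for $3\le j\le m-3$, requires destroying at least $3(m-3)-1>k+1$ of them. So one *main* component retains all but at most two hubs. At most five survivors of $Z$ lie outside it: two hubs, their connector, $x$, and one formerly isolated neighbor of $x$.

Let the *loss* $\ell\le k+7$ be the number of nodes of $Z$ that are not in the main component. Then
$$\Phi=(|Z|-\ell)^2+(n-|Z|)+e,\qquad-k\le e\le25.$$
Since $2(s-k-7)>k+25$, optimal attacks maximize the loss. If there is no deviation, or if $x$ lies in the main component, then $\ell\le k+3$.

*Utilities.* Without a deviation, the loss $k+3$ is attained exactly by destroying $k$ connectors so that two hubs and their surviving connector are cut off. This is possible because $2(m-2)\le k$. By symmetry, each gadget member misses the main component with probability at most $(k+1)/\binom m2$. As $s-k-3\le\binom m2$, its connectivity is at least
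$$(s-k-3)-(k+1)\ge s-4m\ge2C_E+1,$$
where the last step uses $m\ge24$. Isolated agents are never attacked. So every utility is at least $1$.

*Expensive or useless deviations.* An agent that buys $j$ edges reaches at most $s+1+j$ agents. Buying three or more edges, or immunization and an edge, therefore gives utility at most $0$. A non-hub without an edge into the gadget has utility at most $1$. Two cases remain.

*Case 1: a vulnerable non-hub $x$ buys one or two edges, at least one into the gadget.* Suppose first that all its edges go to hubs. Choose two hubs that include its targets and whose connector is not $x$. This is possible unless $x$ plays its old strategy. Cut these two hubs off and place the remaining seeds on connectors between other hubs. The loss is at least $k+4$.

If $x$ has a vulnerable target, one seed destroys its region of at least two nodes. The other $k-1\ge2(m-2)$ seeds destroy further connectors and cut off two hubs whose connector lies outside that region. Again the loss is at least $k+4$.

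So $x$ is never in the main component, and its connectivity is at most $5<C_E$.

*Case 2: a hub $x$ becomes vulnerable and buys at most two edges.* Its region has at least $m$ nodes, and all other regions are single nodes. Let $Z$ be its component. An attack that spares $x$ leaves the survivors of $Z$ connected, so $\Phi\ge(|Z|-k)^2+n-|Z|-k$. Destroying the region of $x$ and $k-1$ further connectors gives $\Phi\le(|Z|-k-m+1)^2+n-|Z|$, which is smaller. So $x$ is destroyed with certainty. ∎

**Proof of Theorem 5.** Let $m$ be a large odd integer. The network is built as follows.

- Two immunized *poles* $P$ and $Q$ are joined by three paths. Each path alternates between $m$ vulnerable *connectors* and $m-1$ immunized inner nodes. Connectors buy both of their edges.
- The first and the last inner node of each path carry one vulnerable leaf each.
- Each pole carries $7m-3$ vulnerable leaves and two *blobs*. A blob is a vulnerable star on $10m$ nodes whose center buys an edge to the pole.
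- Every leaf, including those in blobs, buys its own edge.

A pole with its leaves and blobs is a *base* and has $27m-2$ nodes. With $h=30m-2$, we have $n=60m-1=2h+3$.

*The opponent's behavior.* An attack that does not separate the poles removes at most $30m$ nodes from their component. It removes either three blobs, or at most two blobs and $6m+6$ other nodes. Hence $\Phi\ge f(h+1)>2f(h)$.

A separating attack destroys one connector on each path and leaves two components of total size $2h$. On path $i$ it leaves
$$a_i\in\{0,3,5,\dots,2m-3,2m\}$$
nodes, counting leaves, on the side of $P$. The optimal attacks are therefore the *balanced cuts*, those with $a_1+a_2+a_3=3m$. They leave two components of size $h$, so $\Phi^*=2f(h)$ and the welfare is $2h^2-O(n)=n^2/2-O(n)$.

Every connector lies in a balanced cut, of the form $(a,2m-a,m)$ up to order, and in at most $m$ of them. There are $(3/4-o(1))m^2\ge m^2/2$ balanced cuts. So connectors have connectivity at least $h(1-2/m)>h-60$, and all other agents have connectivity $h$.

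We use the following fact, valid in any network on $n$ nodes.

$(*)$ *If some attack leaves no component larger than $M$, where $M>n/3$, then no optimal attack leaves one.*

Indeed, such an attack has $\Phi\le n\,g(M)<3f(M)<f(M+1)$.

After any deviation of an agent $x$, the opponent can destroy three blobs that do not contain $x$. By $(*)$, the new connectivity of $x$ is at most $h+1$, a gain of less than $61$. Expenses are multiples of $100$, so we need only consider deviations that do not raise them.

*Case 1: $x$ is immunized.* It can only give up immunization. Attacks that spare $x$ still have $\Phi\ge2f(h)$. A balanced cut through a connector adjacent to $x$ now destroys $x$ as well, so it has $\Phi<2f(h)$. Thus $x$ is destroyed with certainty.

*Case 2: $x$ buys one edge, to $y$.* Disconnecting itself from the poles leaves $x$ with at most $10m$ agents. So let $x$ move its edge to $y'$ and stay connected. If some balanced cut destroys $y'$, or has $y$ and $y'$ on the same side, then that cut still leaves no component larger than $h$. By $(*)$, agent $x$ gains nothing.

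By symmetry, assume that $y$ lies in the base of $P$ or is the first inner node of a path. We look for such a cut among the permutations of $(0,m,2m)$.

- If $y'$ belongs to a path or its leaves, give that path $2m$. If $y$ is on a different path, give that one $m$.
- If $y'$ is in the base of $P$, give the path of $y$, if any, the value $m$.
- If $y'$ is in the base of $Q$ and $y$ is on a path, give that path $0$.

It remains to treat $y$ in the base of $P$ and $y'$ in the base of $Q$. If $x$ is a leaf, the cut $(3,m-2,2m)$ now leaves two components of size $h$, and $(*)$ applies.

If $x$ is the center of a blob, every separating attack leaves more than $h+1$ nodes with $Q$. Optimal attacks must therefore destroy at least three blobs. At most one such attack spares $x$. If it is optimal, then so is an attack that destroys the blob of $x$ in place of another blob. The connectivity of $x$ is thus at most $(h+1)/2$.

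*Case 3: $x$ is a connector.* Deleting $x$ splits its path into two stubs. Call a base together with its stub a *part*.

Suppose that $x$ now has no edge into the part of $Q$. Place seeds on the two connectors next to $Q$ on the other paths, and on a blob of $P$. The component of $Q$ has at most $29m-2=h-m$ nodes, and there are at most $23m+1$ other survivors. By $(*)$, agent $x$ loses at least $m-60$ in connectivity and saves at most $400$. The same holds with the poles exchanged.

So $x$ stays vulnerable and buys exactly one edge into each part. There are again three disjoint paths between the poles. As before, an attack that spares $x$ either leaves at least $h+1$ nodes with both poles, or leaves two components of total size $2h$. In both cases $\Phi\ge2f(h)$.

If a target of $x$ is vulnerable, a balanced cut through $x$ destroys an additional node and has $\Phi<2f(h)$. Then $x$ is destroyed with certainty.

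If both targets are immunized, every separating attack is an old separating attack with the same components, and all balanced cuts through $x$ remain. The new optimal attacks are thus a subset of the old ones that includes all those destroying $x$. So the connectivity of $x$ does not increase. ∎
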